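# Arbitrarily Accurate Quantum Gates Under Multicolored Noise at Polylogarithmic Control Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that smooth pulses of bounded amplitude can protect any gate on a fixed number of qubits against classical multicolored noise, with all orders in the noise strength included. To reach error $\epsilon$, the drive need only exceed the noise amplitude and cutoff frequency by a factor polynomial in $\log(1/\epsilon)$. The best earlier general guarantee, from concatenated dynamically corrected gates, requires a factor $\exp[\Theta(\sqrt{\log(1/\epsilon)})]$. We further prove that a factor of order $\log(1/\epsilon)$ is necessary. The construction treats pulse duration as a tunable noise coupling and applies Uhrig decoupling in that variable. It uses no numerical optimization and applies to multi-axis, correlated and non-Gaussian noise.

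---

Time-correlated noise limits gate fidelity on many quantum platforms, and fast open-loop control can average it away [1]. With instantaneous pulses, Uhrig dynamical decoupling (UDD) [2,3] and its nested versions [4] protect a memory to any order with polynomially many pulses. Linearly many suffice for the terms linear in the coupling [5]. With bounded pulses, composite sequences efficiently correct static control errors [6], while Eulerian decoupling and dynamically corrected gates (DCGs) cancel general noise at first order [7]. Filter functions extend such designs to colored spectra [8]. Zhang, Song, Dong and Deng [9] added a tunable coupling strength to that formalism and numerically minimized the second-order filter function on chosen bands. They obtained one- and two-qubit fidelities of $0.9999$, and observed that quartic terms take over when the noise is strong.

Controlling these higher orders with bounded pulses has remained expensive. The best general guarantee we know of comes from the concatenated DCGs of Khodjasteh, Lidar and Viola [10], which are still used for this purpose [11]. Their length is exponential in the order. For drive amplitude $\Omega$ and noise rate $\lambda$, the optimal concatenation level gives the error bound $\exp[-\Theta(\log^2(\Omega/\lambda))]$. Finite-width UDD [12] inherits this cost, because each of its pulses must already be corrected to the desired order.

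Here we remove the exponential overhead for classical noise and obtain the error $\exp[-c(\Omega/\lambda)^{1/p}]$, where $p$ depends only on the number of qubits. We use three known tools: pulse stretching [10], exponentially accurate averaging in a dressed frame [13], and nested UDD [2–4]. The new steps are to build error-free dressed gates of arbitrary duration, and then to remove their dressing by running UDD in the coupling strength.

***Pulse duration as coupling strength.—*** Consider $q$ qubits, with $d=2^q$ and

$$H(t)=\sum_a h_a(t)\Lambda_a+H_n(t),\qquad |h_a(t)|\le\Omega. \tag{1}$$

The traceless Hermitian operators $\Lambda_a$ generate $\mathfrak{su}(d)$. Examples are $\hat X,\hat Y$ for one qubit and $\hat X_i,\hat Y_i,\hat Z_1\hat Z_2$ for two. The noise $H_n(t)$ is an unknown Hermitian matrix that does not depend on the control.

We say that a realization has **noise rate** $\lambda$ if it extends holomorphically to $|t|<1/\lambda$ with $\|H_n\|\le\lambda$ there. Multicolored noise with $\|H_n(t)\|\le A$ and any number of bands inside $[-\omega_c,\omega_c]$ has rate $\max(eA,\omega_c)$.

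If a waveform $h(y)$, $0\le y\le1$, is stretched onto $[t,t+c]$ at fixed area, its propagator is

$$\mathcal T_+\exp\Big\{-i\int_0^1\big[h(y)+c\,H_n(t+cy)\big]dy\Big\}. \tag{2}$$

The duration $c$ thus acts as a coupling strength in the sense of Ref. [9], even when the hardware coupling is fixed. The amplitude bound forces $c\gtrsim1/\Omega$. Our main result is that the forbidden noiseless point $c=0$ can be emulated efficiently.

**Theorem 1.** *Let $p=8q+4$. There is a constant $K$, depending only on $\{\Lambda_a\}$, with the following property. For every gate $U_G$, amplitude $\Omega$ and integer $n\ge1$, there is a smooth control with $|h_a|\le\Omega$ and duration $T\le Kn^p/\Omega$ such that*

$$\min_\varphi\big\|U(T)-e^{i\varphi}U_G\big\|\le2^{-n} \tag{3}$$

*for every noise realization of rate $\lambda\le\Omega/(Kn^p)$.*

Equation (3) concerns the exact propagator, so no filter-function order is neglected. It also covers jointly Gaussian stationary noise whose Pauli components have zero mean, rms amplitude at most $A$, and arbitrary spectra and cross-spectra inside $[-\omega_c,\omega_c]$. With $\mathcal F_{avg}=\langle|\mathrm{Tr}[U_G^\dagger U(T)]|^2\rangle/d^2$ and another constant $K'$,

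$$1-\mathcal F_{avg}\le2\cdot4^{-n}\quad\text{if}\quad\Omega\ge K'n^p\max(\omega_c,\sqrt n\,A). \tag{4}$$

Complete proofs are in the Supplementary.

***Robust single-qubit gate.—*** The mechanism is easiest to see at the level of the second-order filter function. For dephasing noise and an $\hat X$ drive with accumulated angle $\phi(t)$, this function is [9]

$$F(\omega,T)=\Big|\int_0^T\cos\phi\,e^{-i\omega t}dt\Big|^2+\Big|\int_0^T\sin\phi\,e^{-i\omega t}dt\Big|^2.$$

Let $N=2m+2$ and $\theta_j=j\pi/N$. Apply $N-1$ $\pi$ pulses of any common shape, with centers $t(\theta_j)$ and widths $w(\theta_j)$, where

$$t(\theta)=T\sin^2\frac\theta2,\qquad w(\theta)=\frac{T}{2N}\sin^2\theta,\qquad 1\le j\le N-1. \tag{5}$$

The pulses do not overlap, each lasts at least $2T/N^3$, and together they implement $X_\pi$.

During pulse $j$, $de^{i\phi}=2(-1)^jd\nu(y)$, where $\nu$ is a fixed complex measure of total mass one on $[-\frac12,\frac12]$. For a polynomial $f$, set $P(\theta)=\int f\big(t(\theta)+w(\theta)y\big)d\nu(y)$. This is an even trigonometric polynomial of degree at most $2\deg f$. Since $w(0)=w(\pi)=0$, integration by parts gives

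$$\int_0^Tf'(t)e^{i\phi(t)}dt=-\sum_{j=0}^{2N-1}(-1)^jP(\theta_j)=0\qquad(\deg f\le m).$$

Hence $\cos\phi$ and $\sin\phi$ are orthogonal to all polynomials of degree below $m$. Subtracting from $e^{-i\omega t}$ its interpolant at $m$ Chebyshev nodes yields

$$F(\omega,T)\le\frac{4T^2}{(m!)^2}\Big(\frac{\omega T}{4}\Big)^{2m}. \tag{6}$$

The coupling $w$ vanishes only at the two endpoints, where no pulse is applied. The sequence therefore gains the benefit of zero coupling with finite amplitudes. It does not cancel nonlinear terms such as the drive-dependent Stark shift.

***Robust gates to all noise orders.—*** We treat the nonlinear terms, for any $q$, in three stages.

1. A periodic drive with slow adiabatic passages permutes the basis states cyclically. In a noise-dependent **dressed frame** $V(s,t)$, its only errors are phases. Here $s$ is proportional to the coupling strength, and $V(0,t)=1$.
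2. Repeating this permutation with slowly varying spacing cancels the phases. The resulting dressed gates are exponentially accurate, and their duration can be set independently of $s$.
3. We use these gates as the pulses of a nested UDD sequence in which $s$ rises from zero and returns, as $w$ does in Eq. (5). The mismatches between successive frames play the role of free evolution and are decoupled.

One pass leaves only errors that are diagonal in a known basis. A second pass through stages 2 and 3 removes them.

The flux-driven CZ gate of Ref. [9] lies outside Eq. (1), because one flux $\Phi$ sets both the gate and the coupling. Its linearized noise terms commute, however, so the known generalization of UDD [3] already suffices. With $\Phi\propto\sin^3N\theta$ and $t=t(\theta)$, each coupling is odd in $\Phi$ and contains only the harmonics $\sin(2k+1)N\theta$. Its moments of degree below $N-1$ therefore vanish.

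***Limit on noise suppression.—*** No control can make the error smaller than exponential in $\Omega/\lambda$, however long it lasts.

**Theorem 2.** *Suppose the control Hamiltonian has norm at most $\bar\Omega$, that $T\ge1/(20\bar\Omega)$, and that $0<A,\omega_c\le\bar\Omega$. For every such control and every $U_G$, some noise $\beta(t)\hat Z_1$ with $|\beta|\le A$ and spectrum in $[-\omega_c,\omega_c]$ gives*

$$\min_\varphi\big\|U(T)-e^{i\varphi}U_G\big\|\ge\frac{A}{200\,\bar\Omega}\,e^{-160\,\bar\Omega/\omega_c}. \tag{7}$$

This is a bounded-amplitude counterpart of the limit known for ideal pulses with a minimum spacing [14]. Together, the two theorems place the ratio $\Omega/\lambda$ needed for error $\epsilon$ between $\log(1/\epsilon)$ and $\log^{8q+4}(1/\epsilon)$, up to constants.

***Conclusion.—*** The drive strength needed to protect a gate against band-limited classical noise is polylogarithmic in the target error. The improvement is asymptotic. Our constants and exponent are large, and we do not claim to outperform optimized pulses at the device parameters of Ref. [9]. Spectral tails beyond the cutoff are not corrected, and soft cutoffs are known to limit decoupling [15]. Unlike concatenated DCGs, our proof does not cover quantum baths, where the errors left by stage 2 are bath operators rather than global phases. That extension and the optimal exponent remain open.

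---

# Supplementary

## A. Elementary Steps and Conventions

In Secs. A–F, time is measured in units of $1/\lambda$ and $n$ is large. The symbols $C$ and $O(\cdot)$ denote constants that depend only on $\{\Lambda_a\}$. Later factors in a product stand to the left.

*Steps.* Consider the conjugates of the $\Lambda_a$ by finite products of available rotations $e^{-i\varphi\Lambda_b}$. Their span is invariant under every $i[\Lambda_b,\cdot]$. Since $\mathfrak{su}(d)$ is simple, they contain a basis $\{\Gamma_k\}$ of the traceless Hermitian matrices. By the inverse function theorem, every $u\in SL(d,\mathbb C)$ near $1$ equals $\prod_ke^{-i\varphi_k(u)\Gamma_k}$ with holomorphic $\varphi_k$.

Write this product as a word in the available rotations and play each with a fixed smooth bump. A **step** is the resulting waveform stretched onto $[t,t']$. Its amplitude is at most $C/(t'-t)$. By Eq. (2), its propagator is

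$$u\,[1+E(u;t',t)],\qquad\|E\|\le C|t'-t|, \tag{S1}$$

where $E$ is holomorphic for $\|u-1\|<1/C$ and $|t|,|t'|<1$.

*Changes of basis.* Playing a sequence **in the basis $R$** means replacing each $u$ by $RuR^{-1}$. After conjugating back, the propagator is again a product of factors (S1), with $E$ replaced by $R^{-1}E(RuR^{-1};t',t)R$. Shrink the neighborhood of $u=1$ once, so that (S1) holds uniformly and holomorphically for all complex $R$ with $\|R^{\pm1}\|<e^{4\pi}$. All noise-dependent matrices below depend on $R$ in this way. We display $R$ as a subscript only when needed.

*Regularity.* A matrix function is **regular** if it is holomorphic and bounded by $C$ for these $R$ and for time arguments in a complex disc of radius $1/C$. We shrink this disc finitely many times. A product of steps with unitary $u$ is regular if its switching times are linear in the arguments, stay in the unit disc, and satisfy $\sum_j|t_{j+1}-t_j|\le C$. A regular function equal to $1$ at the origin has a regular inverse on a smaller disc.

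*Approximation.* We write $X\simeq Y$ if $\|X-zY\|\le n^C2^{-n}$ for some scalar $z$. Such relations are asserted only for real times in the disc and unitary $R$. If $X$ is unitary and $\|Y^{\pm1}\|\le C$, then $z$ is bounded. Polynomially many relations with unitary left sides can be multiplied together.

*Ramps.* Let $\chi$ be the distribution function of a sum of $n+1$ independent variables uniform on $[0,1/(n+1)]$. It vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Each derivative turns one convolution factor into a difference quotient, so $\chi$ has $n$ continuous derivatives and

$$|\chi^{(k)}|\le(4n)^k,\qquad k\le n. \tag{S2}$$

For a given $L$, the bump $\psi(\sigma)=\chi(\sigma/L)-\chi(\sigma/L-1)$ is nonnegative, is supported on $[0,2L]$, and has integral $L$.

*Dressed gates.* A **shift** $\Pi$ is a unitary that permutes an orthonormal basis in a single $d$-cycle, up to phases. We choose its overall phase so that $\Pi^d=1$. Its eigenvalues are then the $d$th roots of unity.

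A **dressed shift of cost $\ell$** is a family of sequences on $[t,t']$, defined for $t'-t\ge s>0$, whose steps last at least $s/\ell$ and whose propagators obey

$$B(s;t',t)\simeq V(s,t')\,\Pi\,D(s;t',t)\,V(s,t)^{-1}. \tag{S3}$$

Here $V$ and $D$ are regular, $D$ is diagonal, and $V(0,t)=D(0;t,t)=1$. A **clean family of cost $\ell$** has such sequences for each $0\le k<d$, with one common frame and no diagonal error:

$$B_k(s;t',t)\simeq V(s,t')\,\Pi^k\,V(s,t)^{-1}. \tag{S4}$$

The sequences and $\Pi$ are independent of the noise, whereas $V$ and $D$ are not. In every construction below, the step gates are independent of the time arguments, and the step durations are linear in $s$ and $t'-t$.

## B. Slowly Ramped Coupling

We need the following form of exponential averaging [13].

**Lemma 1.** *Let $g$ be a unitary whose eigenvalues are pairwise at least $1/C$ apart. Let $\mathbf z(\sigma)$ be a curve with $n$ continuous derivatives, defined on an interval of length at most $CL$, with $\|\mathbf z^{(k)}\|\le(Cn/L)^k$ for $1\le k\le n$. Let $f$ be a matrix function that is holomorphic, with $\|f-1\|\le C/L$, within distance $1/C$ of the curve. Suppose $f(\mathbf z(\sigma))=1$ near both ends, and extend it by $1$. If $L/n^2$ exceeds a constant depending only on $C$, then $\prod_jg^{-j}f(\mathbf z(j))g^j$ has off-diagonal entries $O(2^{-n})$ in the eigenbasis of $g$.*

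*Proof.* Define $\mathcal U(\xi)=\prod_jg^{-j}f(\mathbf z(j+\xi))g^j$. Relabeling $j$ gives

$$\mathcal U(\xi+1)=g\,\mathcal U(\xi)\,g^{-1}.$$

An off-diagonal entry $v$ therefore satisfies $v(\xi+1)=\zeta v(\xi)$ with $|\zeta-1|\ge1/C$. Taking the $n$th finite difference,

$$|\zeta-1|^n|v(0)|\le\sup_\xi\|\mathcal U^{(n)}(\xi)\|.$$

Near a real point $\xi_0$, only $O(L)$ factors differ from $1$. In each, replace $\mathbf z(j+\xi)$ by its degree-$n$ Taylor polynomial about $\xi_0$. This leaves $\mathcal U^{(n)}(\xi_0)$ unchanged.

For complex $|\xi-\xi_0|\le\rho$, each polynomial moves by at most $e^{Cn\rho/L}-1$. This is below $1/C$ when $\rho$ is a small constant times $L/n$. The modified product is then holomorphic and bounded by $(1+C/L)^{O(L)}=O(1)$. Cauchy's estimate gives $\|\mathcal U^{(n)}\|=O(n!\rho^{-n})$. Thus $|v(0)|=O((Cn/\rho)^n)=O(2^{-n})$. ∎

From now on, $L$ denotes a sufficiently large constant multiple of $n^2$, chosen separately for each construction.

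## C. Dressed Shift Gate

**Lemma 2.** *In any orthonormal basis there is a dressed shift of cost $O(n^2)$.*

*Construction.* Let $G=\mathrm{diag}(d-1,d-3,\dots,1-d)$. Fix two adjacent levels, let $\hat Y,\hat Z$ be the Pauli matrices supported on them, and put $G_b=G+(b-1)\hat Z$. Then $G_1=G$, and exchanging the two levels maps $G_b$ to $G_{-b}$.

Let $\delta=2\pi/L_0$, where $L_0$ is a large fixed multiple of $4d(2d+1)$, and take $L$ divisible by $L_0$. For integers $a,b$, define

$$Q_j=e^{-i\delta aj\hat Z}\,e^{-i\vartheta(j)\hat Y}\,e^{-i\delta jG_b},\qquad\vartheta(\sigma)=\frac\pi2\chi(\sigma/L). \tag{S5}$$

A **passage** consists of the steps $u_j=Q_{j+1}Q_j^{-1}$ with $0\le j<L$. Its ideal gate is $e^{-i\pi\hat Y/2}$, which exchanges the two levels up to a sign. Outside this range of $j$, the same formula gives constant idle gates:

$$u_j=e^{-i\delta G_{a+b}}\quad(j<0),\qquad u_j=e^{-i\delta G_{a-b}}\quad(j\ge L).$$

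Apply three passages, with

$$(a,b)=(2d+1,\,-2d),\quad(4d,\,1),\quad(2d,\,2d-1). \tag{S6}$$

The idle generator runs through $G_1\to G_{4d+1}\to G_{4d-1}\to G_1$. The drive thus returns to its initial value, while the two levels are exchanged. Each step has $\|u_j-1\|=O(\delta+n/L)$, so (S1) applies. Doing this for the $d-1$ adjacent pairs in turn produces a shift $\Pi$.

Give all these steps the duration $c=s/[(3d-1)L]$. Then append a waiting stage of $2L$ idle steps $e^{-i\delta G}$, whose ideal gate is $1$. Its step $j$ occupies $[\tau(j),\tau(j+1)]$, where the clock $\tau$ runs at the rate

$$\dot\tau(\sigma)=c+\frac{t'-t-s}{L}\,\psi(\sigma).$$

The total duration is $t'-t$, and every step lasts at least $c$.

*Proof of (S3).* For each idle gate, let $V^\uparrow(s,t)$ be the propagator of $L$ idle steps with clock rate $c\chi(\sigma/L)$, ending at time $t$. Let $V^\downarrow(s,t)$ use the rate $c[1-\chi(\sigma/L)]$ and start at $t$. These ramps only define frames and are never applied. They are regular, unitary for real times and unitary $R$, and equal to $1$ at $s=0$.

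Let $U_P$ be the propagator of a passage on $[t_1,t_2]$. Attach the ramps of the matching idle gates. In the toggling frame,

$$V^\downarrow(s,t_2)\,U_P\,V^\uparrow(s,t_1)=e^{-i\pi\hat Y/2}\prod_jQ_j^{-1}(1+E_j)Q_j, \tag{S7}$$

where $E_j=E(u_j;\tau(j+1),\tau(j))$. The clock stops outside the ramps, so $E_j=0$ there.

Group the steps into periods of length $m=L_0/a$. The first factor in (S5) has period $m$. The $k$th group therefore has the form $g^{-k}f(\mathbf z(k))g^k$, with $g=e^{-2\pi iG_b/a}$. Here $\mathbf z$ lists the values of $\vartheta$ within the period, its starting time, and $L$ times each step duration.

Equations (S1) and (S2) give the bounds on $f$ and $\mathbf z$ required by Lemma 1. In every case of (S6), $b\equiv\pm1\pmod a$ and $a\ge2d$. The entries of $G_b$ are thus distinct modulo $a$, so $g$ has distinct eigenvalues. Lemma 1 shows that the product in (S7) is diagonal up to $O(2^{-n})$.

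The same argument, with $a=0$, $\vartheta=0$ and one step per period, applies to $V^\downarrow(s,t)V^\uparrow(s,t)$ and to the ramped waiting stage. There $g$ is the idle gate. Its eigenvalues are distinct because its generator has distinct integer entries that differ by less than $10d<L_0$.

Now use the identity

$$(V^\uparrow)^{-1}U_PV^\uparrow=(V^\downarrow V^\uparrow)^{-1}(V^\downarrow U_PV^\uparrow).$$

It shows that, in the frames $V^\uparrow$, each stage equals its ideal gate times a diagonal matrix, up to $O(2^{-n})$. The intermediate frames cancel in the product of the stages. Take $V=V^\uparrow$ for the idle gate $e^{-i\delta G}$. Let $D$ be the diagonal part of $B_{\rm id}^{-1}V(s,t')^{-1}BV(s,t)$, where $B_{\rm id}\propto\Pi$ is the ideal gate. Then $D$ is regular, $D(0;t,t)=1$, and (S3) holds. ∎

## D. Removing the Diagonal Error

**Lemma 3.** *A dressed shift of cost $\ell$ yields a clean family of cost $O(n^2\ell)$. If the original frame is diagonal, so is the new one.*

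*Proof.* Take $L$ divisible by $d$, and put $s_0=s/(3L)$ and $J=2L+k$. Define a clock by

$$\tau(0)=t,\qquad\dot\tau(\sigma)=s_0+\frac{t'-t-Js_0}{L}\,\psi(\sigma).$$

Then $\tau(J)=t'$ and $\dot\tau\ge s_0$. Apply $B(s_0;\tau(j+1),\tau(j))$ for $0\le j<J$. The frames telescope:

$$B_k\simeq V(s_0,t')\,\mathcal P\,V(s_0,t)^{-1},\qquad\mathcal P=\prod_{j=0}^{J-1}\Pi D_j,$$

where $D_j=D(s_0;\tau(j+1),\tau(j))$.

Continue $D_j$ beyond both ends with the same clock, and introduce

$$f_j=1+\kappa(j)(D_j-1),\qquad\kappa(\sigma)=\chi\Big(1+\frac\sigma L\Big)-\chi\Big(\frac{\sigma-J}L\Big).$$

Note that $f_j=D_j$ for $0\le j<J$. Define

$$W^\uparrow(s,t)=\prod_{j=-L}^{-1}\Pi f_j,\qquad W^\downarrow(s,t')=\prod_{j=J}^{J+L-1}\Pi f_j.$$

The clock runs at the constant rate $s_0$ on these ranges. Both matrices therefore depend only on the displayed time arguments, and not on $k$. They are diagonal, regular, and equal to $1$ at $s=0$.

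Since $D$ is regular and $D(0;t,t)=1$, we have $\|D(s_0;t_2,t_1)-1\|\le C(|s_0|+|t_2-t_1|)$ on a smaller disc. Lemma 1 thus applies with $g=\Pi$ and

$$\mathbf z(\sigma)=\big(\kappa(\sigma),\ \tau(\sigma),\ L[\tau(\sigma+1)-\tau(\sigma)]\big).$$

It shows that the diagonal matrix $\Pi^{-k}W^\downarrow\mathcal PW^\uparrow$ commutes with $\Pi$ up to $O(2^{-n})$. Because $\Pi$ permutes the diagonal entries cyclically, this matrix is a scalar up to $O(2^{-n})$.

The same argument with $J=0$ and a uniform clock shows that $W^\downarrow(s,t')W^\uparrow(s,t')$ is also nearly scalar. On a small enough disc, both scalars lie within $1/2$ of $1$. Consequently,

$$\mathcal P\simeq W^\uparrow(s,t')\,\Pi^k\,W^\uparrow(s,t)^{-1}.$$

This gives (S4) with the frame $V(s/3L,t)\,W^\uparrow(s,t)$ and cost $3L\ell$. ∎

## E. Decoupling in the Coupling Strength

**Lemma 4.** *Take a clean family of cost $\ell$. Let $R(x)=e^{-ixH_R}$ with $H_R$ Hermitian and $\|H_R\|\le\pi$. There is a sequence on $[t,t']$ whose steps last at least $(t'-t)/(Cn^{4q-1}\ell)$, and whose propagator is regular and obeys*

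$$U(t',t)\simeq R(1)\,\mathcal M,\qquad\|[\mathcal M,\Pi]\|=O(2^{-n}),\qquad\|\mathcal M^{\pm1}\|\le C. \tag{S8}$$

*If $V$ and $H_R$ are diagonal, so is $\mathcal M$.*

*Construction.* Choose $N\equiv1\pmod d$ with $n\le N<n+d$. Set $\gamma=\pi/N$ and $g_l=\Pi^{d/2^l}$, so that $g_0=1$, $g_l^2=g_{l-1}$ and $g_q=\Pi$. The Uhrig points of an interval $[x,y]$ are $\xi(i\gamma)$, $0\le i\le N$, where

$$\xi(\theta)=x+(y-x)\sin^2(\theta/2).$$

Divide $[0,1]$ at its Uhrig points and label the interior points $g_q$. Divide each piece in the same way and label the new points $g_{q-1}$. Continue down to $g_1$. This gives nodes $0=x_0<\dots<x_J=1$, with $J=N^q$ and interior labels $\Pi^{k_j}$.

Let $\bar x_j=(x_j+x_{j+1})/2$. Let $\tau$ be the affine map with $\tau(\bar x_0)=t$ and $\tau(\bar x_{J-1})=t'$. Its slope lies between $t'-t$ and $2(t'-t)$. Choose the coupling profile

$$s(x)=N^{1-2q}(t'-t)\,x(1-x). \tag{S9}$$

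For $1\le j<J$, play $B_{k_j}\big(s(x_j);\tau(\bar x_j),\tau(\bar x_{j-1})\big)$ in the basis $R(x_j)$.

*Feasibility.* The $i$th piece of a subdivision has relative length $\sin(\gamma/2)\sin((i+\frac12)\gamma)\ge N^{-2}$. By concavity of the sine, an outermost piece containing $x=\sin^2(\theta/2)$ has length at least $\sin\theta/(2N)\ge2x(1-x)/N$. Both gaps next to $x_j$ therefore exceed $N^{1-2q}x_j(1-x_j)$, so each gate has the required time $s(x_j)$.

Also $x_j(1-x_j)\ge N^{-2q}/2$. Hence $s(x_j)\ge N^{1-4q}(t'-t)/2$, which gives the bound on step durations. The switching times divide $[t,t']$ in fixed proportions, so $U$ is regular.

*Telescoping.* Define

$$\mathcal V(x,\bar x)=R(x)\,V_{R(x)}\big(s(x),\tau(\bar x)\big),\qquad M_0(y,x)=\mathcal V\Big(y,\frac{x+y}2\Big)^{-1}\mathcal V\Big(x,\frac{x+y}2\Big).$$

For small enough $t$ and $t'$, $M_0$ is holomorphic and bounded on $|x|,|y|\le3$. It satisfies $M_0(x,x)=1$ and $M_0(x,y)=M_0(y,x)^{-1}$. With $\xi_i=\xi(i\gamma)$, define recursively

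$$M_l(y,x)=M_{l-1}(\xi_N,\xi_{N-1})\,g_l\cdots g_l\,M_{l-1}(\xi_1,\xi_0). \tag{S10}$$

By (S4), the $j$th gate is $\simeq\mathcal V(x_j,\bar x_j)\Pi^{k_j}\mathcal V(x_j,\bar x_{j-1})^{-1}$. Since $s(0)=s(1)=0$, the end frames are noise-free: $\mathcal V(0,\cdot)=1$ and $\mathcal V(1,\cdot)=R(1)$. Multiplying the gates gives

$$U(t',t)\simeq R(1)\,\mathcal M,\qquad\mathcal M=M_q(1,0).$$

*Cancellation.* We now prove the form of nested UDD [3,4] that we need. Work with power series in $(x,y)$, modulo terms of total degree at least $N$. We claim that $M_l$ has constant term $1$, satisfies $M_l(x,y)=M_l(y,x)^{-1}$, and commutes with $g_l$. This holds for $l=0$. Assume it for $l-1$.

The constant term of $M_l$ is $g_l^{N-1}=1$. Inverting (S10) gives the product for $M_l(x,y)$ with each $g_l$ replaced by $g_l^{-1}$. Since $g_l^2$ commutes with every factor and $g_l^{2(N-1)}=1$, the two products agree.

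For the commutation, let $\alpha(X)=g_lXg_l^{-1}$. This is an involution on the matrices that commute with $g_{l-1}$. Set

$$\mu(\theta)=M_{l-1}\big(\xi(\theta+\tfrac\gamma2),\xi(\theta-\tfrac\gamma2)\big).$$

Its degree-$r$ part is a trigonometric polynomial of degree at most $r$, and $\mu(-\theta)=\mu(\theta)^{-1}$.

Put $\mu_i=\mu((i+\frac12)\gamma)$, $X_0=1$ and $X_{i+1}=\alpha(\mu_iX_i)$. Then $X_N=\alpha(M_l)$. The defect $\Delta_i=\alpha(X_i)X_i^{-1}$ obeys $\Delta_0=1$ and $\Delta_{i+1}\alpha(\mu_i)\Delta_i=\mu_i$. Consider the corresponding functional equation

$$\Delta(\theta+\tfrac\gamma2)\,\alpha(\mu(\theta))\,\Delta(\theta-\tfrac\gamma2)=\mu(\theta). \tag{S11}$$

We seek $\Delta=1+\sum_{r=1}^{N-1}\Delta^{[r]}$, where the degree-$r$ part $\Delta^{[r]}$ has trigonometric degree at most $r$. At degree $r$, Eq. (S11) prescribes $\Delta^{[r]}(\theta+\frac\gamma2)+\Delta^{[r]}(\theta-\frac\gamma2)$ in terms of $\mu$ and lower degrees. On $e^{ik\theta}$, this operation multiplies by $2\cos(k\pi/2N)$, which is nonzero for $|k|<N$. There is therefore exactly one solution of this form.

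Replacing $\theta$ by $-\theta$ in (S11) and inverting shows that $\Delta(-\theta)^{-1}$ is also such a solution. Thus $\Delta(\theta)\Delta(-\theta)=1$, and by periodicity $\Delta(0)^2=\Delta(\pi)^2=1$. Since $\Delta+1$ is an invertible series, $\Delta(0)=\Delta(\pi)=1$. The recursion now gives $\Delta_i=\Delta(i\gamma)$, so $\Delta_N=1$. Hence $M_l$ commutes with $g_l$, completing the induction.

*Remainder.* The function $y\mapsto[M_q(y,0),\Pi]$ has a zero of order at least $N$ at the origin. For $|y|\le2$, the matrix $M_q(y,0)$ is a product of powers of $\Pi$ and factors $M_0(yx_{j+1},yx_j)$. By Cauchy's estimate, each such factor and its inverse lie within $C(x_{j+1}-x_j)$ of $1$. So $\|M_q(y,0)^{\pm1}\|\le e^C$, and the Schwarz lemma gives $\|[\mathcal M,\Pi]\|=O(2^{-N})$.

Finally, if $V$ and $H_R$ are diagonal, then so is $M_0$. The powers of $\Pi$ in $\mathcal M$ multiply to $1$, so $\mathcal M$ is diagonal. ∎

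## F. Assembly of the Robust Gate

*Proof of Theorem 1.* Let $\mathcal E$ be an orthonormal eigenbasis of $U_G$, and let $\Sigma$ permute $\mathcal E$ cyclically.

*First pass.* Choose the basis in Lemma 2 so that the eigenbasis of the resulting shift $\Pi$ is $\mathcal E$. Apply Lemma 3, and then Lemma 4 with $R(1)=\Sigma$. Call the resulting propagator $U_1(t',t)$. Since $\Pi$ has distinct eigenvalues, $\Sigma^{-1}U_1$ is diagonal in $\mathcal E$ up to $n^C2^{-n}$.

This also holds when $H_n=0$. The ideal gate $U_{1,\rm id}$ is therefore $\simeq\Pi'$ for a shift $\Pi'$ of the basis $\mathcal E$. Let $D$ be the diagonal part of $U_{1,\rm id}^{-1}U_1(t',t)$ in $\mathcal E$. It is regular, equals $1$ at $t'=t$, and satisfies $U_1\simeq\Pi'D$. So $U_1$ is a dressed shift with the trivial frame $V=1$. Its cost is

$$O(n^2\cdot n^2\cdot n^{4q-1})=O(n^{4q+3}).$$

*Second pass.* Apply Lemma 3 to $U_1$. The resulting clean family has a frame that is diagonal in $\mathcal E$. Apply Lemma 4 with $H_R$ diagonal in $\mathcal E$ and $R(1)=U_G$. Now $\mathcal M$ is diagonal and nearly commutes with $\Pi'$, so it is nearly scalar. Hence $U(T,0)\simeq U_G$. Both sides are unitary, so the scalar can be replaced by a phase at the price of doubling the error.

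Every step lasts at least $T/(Cn^{8q+4})$. Choosing $T$ to be a constant times $n^{8q+4}/\Omega$ enforces $|h_a|\le\Omega$. The only remaining requirement is that $T$ lie in the final disc, which in physical units reads $\lambda T\le1/C$. Replacing $n$ by a large fixed multiple turns the error $n^C2^{-n}$ into $2^{-n}$ and changes only $K$. ∎

## G. Noise Models

*Bounded noise.* Suppose $\|H_n(t)\|\le A$ on the real line, with spectrum in $[-\omega_c,\omega_c]$. The Paley–Wiener and Phragmén–Lindelöf theorems give an entire extension with $\|H_n(z)\|\le Ae^{\omega_c|\mathrm{Im}\,z|}$. The noise therefore has rate $\max(eA,\omega_c)$.

*Gaussian noise.* Let $\beta_u$ be the Pauli components of $H_n$. Their sample paths are entire, and $\beta_u^{(k)}(0)$ is Gaussian with standard deviation at most $A\omega_c^k$. On $|z|\le1/\omega_c$,

$$\|H_n(z)\|\le\Xi\equiv\sum_{u,k}\frac{|\beta_u^{(k)}(0)|}{k!\,\omega_c^k}.$$

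Minkowski's inequality gives $\langle\Xi^{2n}\rangle^{1/2n}\le ed^2A\sqrt{2n}$. By Markov's inequality, $\Xi\le2ed^2A\sqrt{2n}$ except with probability $4^{-n}$. Outside that event, Theorem 1 applies with $\lambda=\max(\omega_c,2ed^2A\sqrt{2n})$. An operator-norm error $\epsilon$ implies $|\mathrm{Tr}[U_G^\dagger U]|/d\ge1-\epsilon^2/2$, and so an infidelity of at most $\epsilon^2$. Adding the two contributions proves Eq. (4).

*Spectral tails.* By Duhamel's formula, any additional noise $H_{\rm tail}$ increases the error (3) by at most $\int_0^T\|H_{\rm tail}\|\,dt$.

## H. Lower Bound

*Proof of Theorem 2.* Let $t_0=1/(20\bar\Omega)$ and

$$f(t)=\Big(\frac{\sin x}{x}\Big)^4,\qquad x^2=\frac t{t_0}+\frac{\omega_c^2t^2}{16}.$$

This function is entire of exponential type $\omega_c$ and integrable on the real line, so its spectrum lies in $[-\omega_c,\omega_c]$. For real $t$ we have $x^2\ge-4/(\omega_ct_0)^2$, which gives $0\le f\le e^{8/(\omega_ct_0)}$. Thus $\beta=\eta f$ satisfies $|\beta|\le A$ when $\eta=Ae^{-160\bar\Omega/\omega_c}$.

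For $t>0$ we have $f\le\min(1,t_0^2/t^2)$. Hence $\int_0^\infty f\,dt\le2t_0$ and $\int_{10t_0}^\infty f\,dt\le0.1\,t_0$. On $[0,t_0]$, the inequality $\sin x/x\ge1-x^2/6$ gives $f\ge0.45$.

Let $U_0(t)$ be the noiseless propagator and $y(t)=\mathrm{Tr}[\hat Z_1U_0^\dagger\hat Z_1U_0]/d$. The amplitude bound gives $y\ge\max(-1,\,1-2\bar\Omega t)$. So $y\ge0.9$ up to time $t_0$, and $y\ge0$ up to time $10t_0$. It follows that

$$\int_0^Tfy\,dt\ge(0.9)(0.45)\,t_0-0.1\,t_0\ge0.3\,t_0.$$

The Dyson remainder of $U_e=U_0^\dagger U$ beyond first order has norm at most $\frac12(2\eta t_0)^2\le0.1\,\eta t_0$. Therefore $|\mathrm{Tr}[\hat Z_1U_e(T)]|/d\ge0.2\,\eta t_0$.

Since $\hat Z_1$ is traceless, $U(T)$ and $U_0(T)$ are at least $0.2\,\eta t_0$ apart for every choice of global phase. One of the two noises $\beta$ and $0$ must then give a gate error of at least $0.1\,\eta t_0$, which is Eq. (7). ∎
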